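\documentclass[11pt, reqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\jt}{\jap{t}}
\newcommand{\jx}{\jap{x}}
\newcommand{\jxi}{\jap{\xi}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calV}{\mathcal V}
\newcommand{\hW}{\widehat W}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Odd perturbations of the sine-Gordon kink]{An elementary proof of the asymptotic stability \\ of the sine-Gordon kink under odd perturbations}
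\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of L\"uhrmann and Schlag on the decay and the asymptotics of odd perturbations of the sine-Gordon kink, with the same hypotheses and the same rates. As in the work of Koch and Yu, a B\"acklund transformation replaces the perturbed kink by a small solution. We then analyze this solution entirely in physical space, using the energy identity, one Lorentz boost, and an ordinary differential equation along rays. The coefficient of the logarithmic phase in the original statement needs to be corrected. We obtain the correct one, and we show that the printed one fails for every small non-zero odd perturbation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The sine-Gordon model}

The sine-Gordon equation for a real-valued field $\phi$ on the line is
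\begin{equation}\label{eq:sG}
 (\pt^2-\px^2)\phi=-\sin(\phi), \quad (t,x)\in\R\times\R.
\end{equation}
Its flow preserves the energy
\[
 E=\int_\R \Bigl(\frac12\phi_t^2+\frac12\phi_x^2+1-\cos(\phi)\Bigr)\ud x .
\]
The vacua $0$ and $2\pi$ are joined by the static kink $K(x)=4\arctan(e^x)$. Since $K-\pi$ is odd and \eqref{eq:sG} is invariant under $\phi(t,x)\mapsto 2\pi-\phi(t,-x)$, a perturbation $u=\phi-K$ with odd initial data stays odd.

L\"uhrmann-Schlag~\cite{LS} proved that small, localized, odd perturbations decay at the rate $t^{-1/2}$, and they described the leading term up to an error of size $t^{-2/3+\delta}$. The purpose of this paper is to reach these conclusions by elementary means.

\subsection{Previous results}

The kink is orbitally stable by Henry-Perez-Wreszinski~\cite{HPW}. Its asymptotic stability in weighted spaces has been proved in three ways.
\begin{itemize}
\item Chen-Liu-Lu~\cite{CLL} use inverse scattering and nonlinear steepest descent.
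\item The perturbative proof in~\cite{LS} combines a factorization of the linearized operator, a quadratic normal form, local decay estimates, and a stationary phase analysis of the cubic interactions. Chen-L\"uhrmann~\cite{CL} removed the symmetry assumption by means of the distorted Fourier transform and modulation.
\item Koch-Yu~\cite{KY} use the B\"acklund transformation to pass to a solution near zero, which they study by the wave packet method of Ifrim-Tataru~\cite{IT}.
\end{itemize}
The results of~\cite{CL,KY} cover general perturbations. The remainders stated there are of size $t^{-1/2-\nu}$ for a small $\nu>0$.

The work closest to ours is~\cite{KY}, and the reduction in Subsection~\ref{subsec:backlund} is the odd case of theirs. In particular, it is observed there that the unknown of~\cite{LS} is, up to sign and quadratic errors, the time derivative of the small solution. The B\"acklund transformation had been applied to the stability of the kink before by Hoffman-Wayne~\cite{HW} and by Alejo-Mu\~noz-Palacios~\cite{AMP}. The latter also relate odd perturbations of the kink to even solutions near zero.

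Modified scattering for small solutions of one-dimensional Klein-Gordon equations goes back to Delort~\cite{Del}. For cubic nonlinearities and compactly supported data, Lindblad-Soffer~\cite{LS05} gave a short proof based on Klainerman's hyperboloidal method~\cite{Kl85}. Hayashi-Naumkin~\cite{HN} treated data in weighted Sobolev spaces. In~\cite{LS15,St,LLS} the hyperboloidal method is run with a single Lorentz boost, with the help of time-dependent frequency cutoffs. Among these three works, \cite{LLS} allows non-compactly supported data. It relies on exterior estimates going back to~\cite{Kl93} and asks for the weight $\jx^2$ in $H^4\times H^3$, which is more than is available here.

\subsection{Main result}

We prove the following version of \cite[Theorem 1.1]{LS}.

\begin{theorem}\label{thm:main}
For every $0<\delta\le\frac1{10}$ there is $\eps_0>0$ with the following property. Let $(u_0,u_1)$ be odd with
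\[
 \eps:=\|\jx(u_0,u_1)\|_{H^3\times H^2}\le\eps_0,
\]
let $\phi$ solve \eqref{eq:sG} with $(\phi,\pt\phi)|_{t=0}=(K+u_0,u_1)$, and set $u:=\phi-K$. Then
\begin{equation}\label{eq:decay}
 \|u(t)\|_{L^\infty}\lesssim\eps\jt^{-\frac12},\quad t\in\R.
\end{equation}
Furthermore, there is an even, continuous function $\hW$ with $|\hW(\xi)|\lesssim\eps\jxi^{-\frac12+3\delta}$ such that
\begin{equation}\label{eq:asymp}
 \biggl|u(t,x)+2\Re\int_0^x\frac{\cosh(y)}{\cosh(x)}\calA(t,y)\ud y\biggr|\lesssim\eps t^{-\frac23+\delta},\quad t\ge1,\ x\in\R.
\end{equation}
Here
\begin{equation}\label{eq:A}
 \calA(t,y):=\frac{e^{i\frac\pi4}}{t^{\frac12}}e^{i\rho}e^{-i\psi(\frac y\rho)\log(t)}\,\hW\bigl(\tfrac y\rho\bigr)\mathbf 1_{(-1,1)}\bigl(\tfrac yt\bigr),\quad \rho:=\sqrt{t^2-y^2},
\end{equation}
and
\begin{equation}\label{eq:psi}
 \psi(\xi):=\frac14\jxi^{-3}|\hW(\xi)|^2 .
\end{equation}
The same asymptotics hold for $u(-t,x)$, with a possibly different profile.
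\end{theorem}

\begin{remark}\label{rem:phase}
The hypotheses, the rates, and the form of \eqref{eq:asymp}--\eqref{eq:A} are those of~\cite{LS}. The formula for $\psi$ is different. In the arXiv version of~\cite{LS} it reads
\begin{equation}\label{eq:psiLS}
 \frac14\jxi^{-7}(1+3\xi^2)|\hW(\xi)|^2 .
\end{equation}
This change cannot be avoided. We prove in Appendix~\ref{sec:app} that for non-zero data no profile in $L^\infty$ satisfies \eqref{eq:asymp} with the phase \eqref{eq:psiLS}. Formula \eqref{eq:psi} agrees with the later result \cite[Theorem 1.1]{CL}, where the coefficient is $\frac1{16}\jxi^{-3}|g_\infty|^2$ and $|g_\infty|$ corresponds to $2|\hW|$.

The discrepancy appears to originate in \cite[Lemma 5.5]{LS}, which concerns the Fourier transform of $\mathcal I[g](x)=-\sech(x)\int_0^x\cosh(y)g(y)\ud y$. One has
\[
 \mathcal I[e^{i\eta\,\cdot}](x)=\jap{\eta}^{-2}\bigl(i\eta e^{i\eta x}-\tanh(x)e^{i\eta x}-i\eta\sech(x)\bigr),
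\]
and the formula in that lemma accounts only for the last two terms.
\end{remark}

\subsection{Proof ideas and overview}

In Section~\ref{sec:setup} we associate with $\phi$ a small even solution $q$ of \eqref{eq:sG} such that
\[
 (\px+\tanh(x))u=q_t+\calO(u^2+q^2).
\]
Since $u(t,0)=0$, it is enough to find the decay of $q$ and the asymptotics of $p:=q_t$. We prove these from scratch, and this is where the simplification over the earlier arguments lies. We need no Fourier transform, frequency decomposition, stationary phase, or linear dispersive estimate.

Section~\ref{sec:energy} contains the only energy estimate. It shows that the energies of $q$, $p$, and their images under $\px$ and $Z=t\px+x\pt$ grow slowly. In Section~\ref{sec:pointwise} we divide space-time along the curve $t^2-x^2=t^{4/3}$.

Outside this curve we use the boost to turn the Klein-Gordon equation at a fixed time into
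\[
 f+\bigl(t^2x^{-2}-1\bigr)f_{xx}=\calO_{L^2}(\eps t^{-1+\delta}).
\]
Identities of this kind are classical in the vector field method. Multiplying by $f$ and by $f_x$ shows that $q$ and $p$ are of size $\eps t^{-2/3+\delta}$ in this region.

Inside the curve we average $p$ over an arc of hyperbolic angle $\rho^{-1/2}$ on the hyperbola $t^2-x^2=\rho^2$. This is the scale of the wave packets in~\cite{IT}, and the average takes the place of the frequency cutoffs in~\cite{LS15,St,LLS}. It satisfies a cubic oscillator equation in $\rho$, which we integrate in the manner of~\cite{Del,LS05}. The errors are controlled by the oscillation of $q$ and $p$ along the arc, and the exterior bound supplies the initial data. The resulting remainder is $\eps t^{-1/2+\delta}\rho^{-1/4}$. It matches the exterior bound on the dividing curve, which explains the exponent $\frac23$.

We conclude the proof in Section~\ref{sec:proof}. Because of the B\"acklund transformation, our argument is tied to the sine-Gordon equation, whereas the methods of~\cite{LS,CL} are designed to apply to non-integrable models as well.

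\section{Preliminaries}

\subsection{Notation and conventions}

We write $X\lesssim Y$ or $X=\calO(Y)$ if $|X|\le CY$ for an absolute constant $C$, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. We set $\jx=(1+x^2)^{1/2}$ and $\Box=\pt^2-\px^2$. The boost $Z=t\px+x\pt$ commutes with $\Box$, and
\begin{equation}\label{eq:comm}
 Zf_x=\px Zf-f_t,\quad Zf_t=\pt Zf-f_x .
\end{equation}
For $t>|x|$ we use the coordinates $t=\rho\cosh(\theta)$, $x=\rho\sinh(\theta)$, in which
\[
 \rho\partial_\rho=t\pt+x\px,\quad \partial_\theta=Z,\quad \Box=\partial_\rho^2+\rho^{-1}\partial_\rho-\rho^{-2}\partial_\theta^2 .
\]

Apart from the embedding $H^1(\R)\subset L^\infty(\R)$, we take two standard facts for granted. The first is global well-posedness. If the data for \eqref{eq:sG} differ from $(0,0)$ or from $(K,0)$ by an element of $\jx^{-1}(H^3\times H^2)$, then there is a unique global solution and its energy is conserved. Its difference $f$ from $0$, respectively from $K$, satisfies $\jx\pt^jf\in C(\R;H^{3-j})$ for $0\le j\le3$. The second fact is the interpolation inequality on a half-line $H$, see \cite[Theorem 259]{HLP},
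\begin{equation}\label{eq:HL}
 \|g'\|_{L^2(H)}^2\le2\|g\|_{L^2(H)}\|g''\|_{L^2(H)},\quad g\in H^2(H).
\end{equation}

\subsection{Asymptotics for a cubic oscillator}

The next lemma is a standard averaging argument.

\begin{lemma}\label{lem:ode}
Let $0<c\le1$ and $\frac18\le\gamma\le\frac14$. Let $I$ be a closed interval with left endpoint $\rho_0\ge1$, and set $R(\rho):=R_0(\rho/\rho_0)^{-\gamma}$. Suppose that $X,Y\in C^1(I;\R)$ satisfy
\begin{equation}\label{eq:ode}
 X'=Y+\calO\Bigl(\frac R\rho\Bigr),\quad Y'=-X+\frac{2c}{\rho}XY^2+\calO\Bigl(\frac R\rho\Bigr),\quad |X(\rho_0)|+|Y(\rho_0)|\lesssim R_0 .
\end{equation}
If $R_0>0$ is sufficiently small in terms of the implied constants, then $|X|+|Y|\lesssim R_0$ on $I$. If in addition $I=[\rho_0,\infty)$, then there is $a\in\mathbb C$ with $|a|\lesssim R_0$ and
\begin{equation}\label{eq:odeasymp}
 X-iY=2ae^{i\rho}e^{-ic|a|^2\log(\rho)}+\calO(R).
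\end{equation}
\end{lemma}

\begin{proof}
We will use that $R_0/\rho\le R(\rho)$ and $\int_\rho^\infty R(s)\frac{\mathrm ds}s\lesssim R(\rho)$. The function $b:=\frac12e^{-i\rho}(X-iY)$ satisfies
\[
 b'=-\frac{ic}\rho\Bigl(|b|^2b-e^{2i\rho}b^3+e^{-2i\rho}|b|^2\bar b-e^{-4i\rho}\bar b^3\Bigr)+\calO\Bigl(\frac R\rho\Bigr).
\]
We remove the oscillatory terms by setting
\[
 \beta:=b-\frac c\rho\Bigl(\frac12e^{2i\rho}b^3+\frac12e^{-2i\rho}|b|^2\bar b-\frac14e^{-4i\rho}\bar b^3\Bigr).
\]
As long as $|b|^3\le R_0$, we have $|b'|\lesssim R_0/\rho$, and therefore
\[
 \beta=b+\calO(R),\quad \beta'=-\frac{ic}\rho|\beta|^2\beta+\calO\Bigl(\frac R\rho\Bigr).
\]
The cubic term does not change $|\beta|$, so $|\beta|'=\calO(R/\rho)$ almost everywhere. Integrating gives $|b|\lesssim R_0$. For small $R_0$ this improves the assumption $|b|^3\le R_0$, which thus holds on all of $I$ by continuity.

If $I$ is unbounded, it follows that $|\beta|=\ell+\calO(R)$ for some $0\le\ell\lesssim R_0$. The derivative of $\beta e^{ic\ell^2\log(\rho)}$ is then $\calO(R/\rho)$. Hence this function equals $a+\calO(R)$ for some $a$ with $|a|=\ell$, which is \eqref{eq:odeasymp}.
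\end{proof}

\section{Setting up the analysis}\label{sec:setup}

\subsection{The B\"acklund transformation}\label{subsec:backlund}

The kink satisfies $K'=2\sin(K/2)$ and $\cos(K/2)=-\tanh(x)$. In particular, $(\phi,q)=(K,0)$ solves the B\"acklund system
\begin{align}
 \phi_x-q_t&=2\sin(\phi/2)\cos(q/2),\label{eq:B1}\\
 \phi_t-q_x&=2\cos(\phi/2)\sin(q/2).\label{eq:B2}
\end{align}

\begin{lemma}\label{lem:backlund}
Let $\phi$ be as in Theorem~\ref{thm:main}. There is a solution $q$ of \eqref{eq:sG}, even in $x$, such that $\|\jx(q,q_t)(0)\|_{H^3\times H^2}\lesssim\eps$ and such that \eqref{eq:B1}--\eqref{eq:B2} hold on $\R\times\R$.
\end{lemma}

\begin{proof}
{\it The initial data.} Put $\phi_0:=K+u_0$. At $t=0$, equation \eqref{eq:B2} for $q_0=q(0)$ takes the form
\[
 (\px-\tanh(x))q_0=u_1-M(x,q_0),\quad M(x,g):=2\cos(\phi_0/2)\sin(g/2)+g\tanh(x).
\]
Here $M(x,0)=0$ and $|\partial_gM|\lesssim\eps+g^2$. On $[0,\infty)$ a right inverse of $\px-\tanh(x)$ is
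\[
 \mathcal J[h](x):=-\int_x^\infty\frac{\cosh(x)}{\cosh(y)}h(y)\ud y .
\]
For $0\le x\le y$ the kernel is at most $2e^{x-y}$, and $\jx\le\jap y$. Young's inequality gives
\[
 \|\jx\mathcal J[h]\|_{L^2(0,\infty)}+\|\mathcal J[h]\|_{L^\infty(0,\infty)}\lesssim\|\jx h\|_{L^2(0,\infty)} .
\]
Thus $g\mapsto\mathcal J[u_1-M(\cdot,g)]$ is a contraction on a ball of radius $C\eps$ for the norm on the left. Let $q_0$ be the even extension of its fixed point. Since $u_1$ and $\cos(\phi_0/2)$ are odd, we have
\[
 q_0'=u_1-2\cos(\phi_0/2)\sin(q_0/2)\quad\text{on }\R .
\]
Differentiating twice and using $\|\cos(\phi_0/2)\|_{W^{2,\infty}}\lesssim1$, we get $\|\jx q_0\|_{H^3}\lesssim\eps$. We now let \eqref{eq:B1} define
\[
 q_1:=u_0'+2\sin(K/2)-2\sin\bigl((K+u_0)/2\bigr)\cos(q_0/2).
\]
This function is even, and $\|\jx q_1\|_{H^2}\lesssim\eps$. Let $q$ be the solution of \eqref{eq:sG} with data $(q_0,q_1)$. It is even by uniqueness.

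\medskip
\noindent{\it Propagation.} Let $P$ and $Q$ be the left-hand side minus the right-hand side of \eqref{eq:B1}, respectively of \eqref{eq:B2}. They belong to $C(\R;H^1)\cap C^1(\R;L^2)$ and vanish at $t=0$. With $\mathsf c:=\cos(\phi/2)\cos(q/2)$ and $\mathsf s:=\sin(\phi/2)\sin(q/2)$, the equations for $q$ and $\phi$ give
\begin{align*}
 P_t-Q_x&=\sin(q)-\mathsf s(\phi_x-q_t)-\mathsf c(\phi_t-q_x)=-\mathsf sP-\mathsf cQ,\\
 Q_t-P_x&=-\sin(\phi)+\mathsf c(\phi_x-q_t)+\mathsf s(\phi_t-q_x)=\mathsf cP+\mathsf sQ .
\end{align*}
Hence $\frac{\mathrm d}{\mathrm dt}\int(P^2+Q^2)\ud x=2\int\mathsf s(Q^2-P^2)\ud x$, and $P=Q=0$ by Gr\"onwall's inequality.
\end{proof}

\subsection{Small solutions and the bootstrap assumption}

Most of the remaining work goes into the following statement about $q$.

\begin{proposition}\label{prop:small}
Let $0<\delta\le\frac1{10}$, and let $q$ be an even solution of \eqref{eq:sG} with $\|\jx(q,q_t)(0)\|_{H^3\times H^2}\le\eps$. If $\eps>0$ is sufficiently small depending on $\delta$, then
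\begin{equation}\label{eq:qdecay}
 \|q(t)\|_{L^\infty}+\|q_t(t)\|_{L^\infty}\lesssim\eps\jt^{-\frac12},\quad t\ge0 .
\end{equation}
Moreover, there is an even, continuous $\hW$ with $|\hW(\xi)|\lesssim\eps\jxi^{-\frac12+3\delta}$ such that, with $\calA$ as in \eqref{eq:A}--\eqref{eq:psi},
\begin{equation}\label{eq:qasymp}
 \|q_t(t)+2\Re\calA(t)\|_{L^\infty}\lesssim\eps t^{-\frac23+\delta},\quad t\ge1 .
\end{equation}
\end{proposition}

Throughout Sections~\ref{sec:energy} and~\ref{sec:pointwise}, $q$ is as in this proposition and $p:=q_t$, so that
\begin{equation}\label{eq:p}
 \Box p+\cos(q)p=0 .
\end{equation}
In both sections we assume that for some $T>0$,
\begin{equation}\label{eq:boot}
 \|q(t)\|_{L^\infty}+\|p(t)\|_{L^\infty}\le\eps^{\frac12}\jt^{-\frac12},\quad 0\le t\le T .
\end{equation}

\section{Energy estimates}\label{sec:energy}

Set $\|f(t)\|_E^2:=\int_\R(f^2+f_t^2+f_x^2)\ud x$ and $\calV:=\{q,\,q_x,\,Zq,\,p,\,p_x,\,Zp\}$. We carry the estimates up to time $T+1$, because the arcs in Subsection~\ref{subsec:int} may extend slightly beyond time $T$.

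\begin{proposition}\label{prop:energy}
For all $f\in\calV$, $0\le t\le T+1$, and $\rho>0$,
\begin{align}
 \|f(t)\|_E+\|f(t)\|_{L^\infty}+\|Zq_x(t)\|_{L^\infty}&\lesssim\eps\jt^\delta,\label{eq:energy}\\
 \int_{\{\rho\cosh(\theta)\le t\}}f(\rho,\theta)^2\,\rho\cosh(\theta)\ud\theta&\lesssim\eps^2\jt^{2\delta}.\label{eq:flux}
\end{align}
\end{proposition}

\begin{proof}
Define
\[
 N(t):=\sum_{f\in\calV}\Bigl(\|f(0)\|_E+\int_0^t\|(\Box+1)f(s)\|_{L^2}\ud s\Bigr).
\]
Expressing higher time derivatives by means of the equation, we see that $N(0)\lesssim\eps$. The identity
\[
 \pt(f^2+f_t^2+f_x^2)-2\px(f_tf_x)=2f_t(\Box+1)f
\]
gives $\|f(t)\|_E\le N(t)$. We also integrate it over $\{(s,x):0\le s\le\min(t,\sqrt{\rho^2+x^2})\}$. On the curved part of the boundary, the flux density with respect to $\mathrm dx=\rho\cosh(\theta)\ud\theta$ is
\[
 f^2+f_t^2+f_x^2+2\tanh(\theta)f_tf_x\ge f^2 .
\]
So the left-hand side of \eqref{eq:flux} is $\calO(N(t)^2)$. These two linear inequalities extend from smooth functions to the energy class by density.

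By \eqref{eq:comm} and $q_{xx}=p_t+\sin(q)$, we have $Zq_x=\px Zq-p$ and $\px Zq_x=\pt Zp+\cos(q)Zq$. Sobolev embedding now shows that the left-hand side of \eqref{eq:energy} is $\calO(N(t))$.

It remains to bound $N$. For $f\in\{p,q_x,Zq\}$ and $\Gamma\in\{\px,Z\}$,
\begin{gather*}
 (\Box+1)q=q-\sin(q),\quad(\Box+1)f=(1-\cos(q))f,\\
 (\Box+1)\Gamma p=(1-\cos(q))\Gamma p+\sin(q)\,p\,\Gamma q .
\end{gather*}
On $[0,T]$ we obtain $N'\lesssim\eps\jt^{-1}N$ from \eqref{eq:boot}. On $[T,T+1]$ we still have $N'\lesssim N$, since $\|p\,\Gamma q\|_{L^2}\le\|p\|_{L^2}\|\Gamma q\|_{L^\infty}$ and $\|p\|_{L^2}\lesssim1$ by energy conservation. Thus $N(t)\lesssim\eps\jt^{C\eps}\le\eps\jt^\delta$ on $[0,T+1]$.
\end{proof}

\section{Pointwise estimates}\label{sec:pointwise}

We prove two propositions in this section. The first gives additional decay near and outside the light cone. We write $\mu:=t^2x^{-2}-1$ and $\mu_+:=\max(\mu,0)$.

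\begin{proposition}\label{prop:ext}
For $f\in\{q,p\}$, $1\le t\le T$, and $x\ge t/2$,
\begin{equation}\label{eq:ext}
 f^2+\mu_+f_x^2\lesssim\eps^2t^{-1+2\delta}\bigl(\mu_++t^{-1}\bigr)^{\frac12}.
\end{equation}
\end{proposition}

The second reduces the dynamics along a ray $\theta=\theta_0$ to Lemma~\ref{lem:ode}. Given $\theta_0\ge0$, we put
\begin{equation}\label{eq:param}
 \kappa:=\cosh(\theta_0),\quad\rho_0:=\kappa^2,\quad c:=\frac1{4\kappa^3},\quad R(\rho):=\eps\rho^{-\frac14}(\kappa\rho)^\delta .
\end{equation}
On this ray $t=\kappa\rho$, and the condition $\rho\ge\rho_0$ is equivalent to $\rho\ge t^{2/3}$. Consequently,
\begin{equation}\label{eq:R}
 R(\rho)\le\eps(\kappa\rho)^{-\frac16+\delta}\le\eps\quad\text{for }\rho\ge\rho_0,\qquad R_0:=R(\rho_0)=\eps\kappa^{-\frac12+3\delta}.
\end{equation}

\begin{proposition}\label{prop:int}
There are real $C^1$ functions $X(\rho)$ and $Y(\rho)$, independent of $T$ and continuous in the parameter $\theta_0$, with the following properties. If $\kappa^3\le T$, then they satisfy \eqref{eq:ode} on $I=[\rho_0,T/\kappa]$ with the parameters \eqref{eq:param}. Moreover, at the point $(\rho,\theta_0)$ with $\rho\in I$,
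\begin{equation}\label{eq:ray}
 t^{\frac12}p=X+\calO(R),\quad t^{\frac12}q=-\kappa^{-1}Y+\calO(R).
\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:ext}}

Fix $t$ and set $\Lambda:=\eps t^\delta$. Since $tZf_x-xZf_t=t^2f_{xx}-x^2f_{tt}$, we have
\begin{equation}\label{eq:elliptic}
 f+\mu f_{xx}=G,\quad G:=(\Box+1)f+x^{-2}(tZf_x-xZf_t).
\end{equation}
By \eqref{eq:boot}, $|(\Box+1)f|\lesssim t^{-1}|f|$. Also $|\mu_x|\lesssim t^{-1}$ for $x\ge t/2$. Hence \eqref{eq:comm} and \eqref{eq:energy} give
\[
 \|G\|_{L^2(t/2,\infty)}+\|\mu_xf_x\|_{L^2(t/2,\infty)}\lesssim\Lambda t^{-1},\quad\|f_{xx}\|_{L^2}\lesssim\Lambda .
\]

We first multiply \eqref{eq:elliptic} by $f$ and integrate over $(t,\infty)$. There $\mu\le0$, and $\mu$ vanishes at $x=t$. We get $\int_t^\infty(f^2+|\mu|f_x^2)\ud x=\int_t^\infty(G+\mu_xf_x)f\ud x$, whence
\begin{equation}\label{eq:outL2}
 \|f\|_{L^2(t,\infty)}\lesssim\Lambda t^{-1}.
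\end{equation}
Now fix $x\ge t/2$ and put $\nu:=\mu_+(x)+t^{-1}$. If $x<t$, then $0\le\mu\le\nu$ on $(x,t)$, and \eqref{eq:elliptic} gives $\|f\|_{L^2(x,t)}\lesssim\Lambda\nu$. Together with \eqref{eq:outL2} and \eqref{eq:HL}, this shows in all cases that
\[
 \|f\|_{L^2(x,\infty)}\lesssim\Lambda\nu,\quad\|f_x\|_{L^2(x,\infty)}\lesssim\Lambda\nu^{\frac12}.
\]

For $x\ge t$ we conclude from $f(x)^2\le2\|f\|_{L^2(x,\infty)}\|f_x\|_{L^2(x,\infty)}\lesssim\Lambda^2t^{-3/2}$. For $x<t$ we multiply \eqref{eq:elliptic} by $2f_x$ to obtain
\[
 \px(f^2+\mu f_x^2)=(2G+\mu_xf_x)f_x .
\]
The integral of the right-hand side over $(x,\infty)$ is $\calO(\Lambda^2t^{-1}\nu^{1/2})$, which proves \eqref{eq:ext}. \qed

\subsection{Proof of Proposition~\ref{prop:int}}\label{subsec:int}

For $\rho\in I$ let $\tau:=\kappa\rho\le T$ be the time on the ray. Define
\[
 U(\rho,\theta):=\tau^{\frac12}q,\quad V(\rho,\theta):=\tau^{\frac12}p,\quad J:=[\theta_0-\rho^{-\frac12},\theta_0].
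\]
Since $\tau$ does not depend on $\theta$, equation \eqref{eq:p} becomes
\begin{equation}\label{eq:V}
 V_{\rho\rho}=-V+(1-\cos(q))V-\frac{V}{4\rho^2}+\frac{V_{\theta\theta}}{\rho^2}.
\end{equation}

\medskip
\noindent{\it Bounds on the arc.} For $\theta\in J$, the time $t=\rho\cosh(\theta)$ satisfies $t\simeq\tau$ and $t/\tau=1+\calO(\rho^{-1/2})$. Moreover, $t\le\tau+1$. Indeed, either $|\theta|\le\theta_0$, or else $|\theta|\le\rho^{-1/2}$ and $t\le\rho(1+\theta^2)\le\rho+1$. Since $\partial_\theta=Z$, the flux bound \eqref{eq:flux} gives
\[
 \|U\|_{H^1_\theta(J)}+\|V\|_{H^1_\theta(J)}\lesssim\eps\tau^\delta .
\]
As $|J|=\rho^{-1/2}$, the Cauchy-Schwarz inequality implies
\begin{equation}\label{eq:osc}
 \operatorname*{osc}_JU+\operatorname*{osc}_JV\lesssim R,\quad\sup_J\,(|U|+|V|)\lesssim\rho^{\frac12}R,
\end{equation}
where $\operatorname{osc}$ denotes the maximum minus the minimum. The oscillation bound and \eqref{eq:boot} at $\theta=\theta_0$ also give $|U|+|V|\lesssim1$ on $J$.

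Next, $\rho p_\rho=t(q_{xx}-\sin(q))+xq_{xt}=Zq_x-t\sin(q)$. By \eqref{eq:energy} and \eqref{eq:osc}, it follows that on $J$,
\begin{equation}\label{eq:Vrho}
 \begin{aligned}
 \kappa^{-1}V_\rho&=\frac V{2\tau}+\tau^{-\frac12}Zq_x-\frac t\tau\,\tau^{\frac12}\sin(q)\\
 &=-U+\calO\bigl(\rho^{-\frac12}(|U|+|V|)+\eps\tau^{-\frac12+\delta}\bigr)=-U+\calO(R).
 \end{aligned}
\end{equation}

\medskip
\noindent{\it The averages.} Fix a real $\chi\in C_c^\infty((0,1))$ with $\int\chi=1$, and set
\[
 k(\rho,\theta):=\rho^{\frac12}\chi\bigl(\rho^{\frac12}(\theta_0-\theta)\bigr),\quad X:=\int Vk\ud\theta,\quad Y:=\int(V_\rho k-Vk_\rho)\ud\theta .
\]
The kernel $k$ is supported in $J$ and has integral one. Each of the kernels $k_\rho$, $k_{\rho\rho}$, $\rho^{-2}k_{\theta\theta}$ has integral zero and $L^1_\theta$-norm $\calO(\rho^{-1})$. Only the oscillation of $V$ enters when we integrate against them, so
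\begin{equation}\label{eq:meanzero}
 \Bigl|\int Vk_\rho\ud\theta\Bigr|+\Bigl|\int Vk_{\rho\rho}\ud\theta\Bigr|+\Bigl|\int V\rho^{-2}k_{\theta\theta}\ud\theta\Bigr|\lesssim\frac R\rho .
\end{equation}
From \eqref{eq:osc}, \eqref{eq:Vrho}, and \eqref{eq:meanzero} we obtain
\begin{equation}\label{eq:UV}
 V=X+\calO(R),\quad U=-\kappa^{-1}Y+\calO(R)\quad\text{on }J .
\end{equation}
At $\theta=\theta_0$ this is \eqref{eq:ray}.

\medskip
\noindent{\it The differential equations.} We have $X'=Y+2\int Vk_\rho\ud\theta=Y+\calO(R/\rho)$. In $Y'$ the mixed terms cancel. Using \eqref{eq:V} and integrating by parts twice in $\theta$, we find
\[
 Y'=-X+\int(1-\cos(q))Vk\ud\theta-\frac X{4\rho^2}+\int V\bigl(\rho^{-2}k_{\theta\theta}-k_{\rho\rho}\bigr)\ud\theta .
\]
This computation is valid since $V\in C^1\cap H^2_{\mathrm{loc}}$, and the right-hand side is continuous. Its last two terms are $\calO(R/\rho)$ by \eqref{eq:osc} and \eqref{eq:meanzero}. Finally, \eqref{eq:osc}, \eqref{eq:UV}, and $|U|+|V|\lesssim1$ give
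\[
 (1-\cos(q))V=\frac{U^2V}{2\tau}+\calO\Bigl(\frac{|V|}{\tau^2}\Bigr)=\frac{XY^2}{2\kappa^3\rho}+\calO\Bigl(\frac R\rho\Bigr)\quad\text{on }J .
\]
This proves the two equations in \eqref{eq:ode}.

\medskip
\noindent{\it The initial values.} Let $\rho=\rho_0=\kappa^2$, so that $\tau=\kappa^3$. If $\theta_0\le2$, then $\kappa\simeq\rho\simeq1$, and $|X|+|Y|\lesssim R_0$ follows from \eqref{eq:osc} and \eqref{eq:UV}.

If $\theta_0>2$, then on $J$ we have $\theta\ge1$. Therefore $t\le T$, $x\ge t/2$, and $\mu=\sinh^{-2}(\theta)\simeq\kappa^{-2}\gtrsim t^{-1}$. We write
\[
 p_\rho=\frac t{x\rho}Zp-\mu^{\frac12}p_x
\]
and apply \eqref{eq:energy} and \eqref{eq:ext}. This gives
\[
 \tau^{\frac12}(|p|+|p_\rho|)\lesssim\eps\tau^\delta\bigl(\kappa^{-\frac12}+\tau^{\frac12}\rho^{-1}\bigr)=2R_0 .
\]
Hence $|V|+|V_\rho|\lesssim R_0$ on $J$, and again $|X|+|Y|\lesssim R_0$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

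We first finish the analysis of the small solution.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Assume \eqref{eq:boot}, which is true for small $T$. Let $0\le t\le T$. By evenness we may take $x\ge0$.

Suppose first that $t\le2$ or that $t^2-x^2\le t^{4/3}$. Then
\begin{equation}\label{eq:extfinal}
 |q|+|p|\lesssim\eps\jt^{-\frac23+\delta}.
\end{equation}
For $t\le2$ this follows from \eqref{eq:energy}. For $t>2$ we have $x\ge t/2$ and $\mu_+\lesssim t^{-2/3}$, so it follows from Proposition~\ref{prop:ext}.

Every other point is of the form $(\rho,\theta_0)$ with $\theta_0\ge0$ and $\rho_0\le\rho\le T/\kappa$. Proposition~\ref{prop:int} and Lemma~\ref{lem:ode} with $\gamma=\frac14-\delta$ then give $t^{1/2}(|q|+|p|)\lesssim R_0\le\eps$.

Thus \eqref{eq:boot} holds with $C\eps$ in place of $\eps^{1/2}$. For small $\eps$, continuity in time shows that \eqref{eq:boot} is valid for every $T$, and \eqref{eq:qdecay} follows.

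We can now apply Lemma~\ref{lem:ode} on $[\rho_0,\infty)$, which yields a number $a=a(\theta_0)$ for each $\theta_0\ge0$. By \eqref{eq:odeasymp}, first $|a|$ and then $a$ are locally uniform limits of continuous functions of $\theta_0$. We define
\[
 \hW(\pm\sinh(\theta_0)):=-e^{-i\frac\pi4}a\,e^{ic|a|^2\log(\kappa)} .
\]
This function is even and continuous. For $\xi=\pm\sinh(\theta_0)$ we have $\jxi=\kappa$. Hence $c|a|^2=\psi(\xi)$ and $|\hW(\xi)|\lesssim R_0=\eps\jxi^{-1/2+3\delta}$.

On the ray, $x/\rho=\sinh(\theta_0)$ and $\log(\rho)=\log(t)-\log(\kappa)$. So \eqref{eq:ray}, \eqref{eq:odeasymp}, and \eqref{eq:R} prove \eqref{eq:qasymp} in the region $t^2-x^2\ge t^{4/3}$. In the complementary region, $p$ satisfies \eqref{eq:extfinal}. The same bound holds there for $\calA$, because $\jap{x/\rho}=t/\rho\ge t^{1/3}$ on its support. This completes the proof of \eqref{eq:qasymp}.
\end{proof}

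\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\phi(-t,x)$ satisfies the same hypotheses as $\phi$, we only consider $t\ge0$. Let $q$ be given by Lemma~\ref{lem:backlund}. Proposition~\ref{prop:small} applies to it with $C\eps$ in place of $\eps$. We subtract $K'=2\sin(K/2)$ from \eqref{eq:B1} and expand, using $\cos(K/2)=-\tanh(x)$. The result is
\[
 u_x+\tanh(x)u=q_t+\calO(u^2+q^2).
\]
As $u(t,0)=0$, integration gives
\begin{equation}\label{eq:rep}
 u(t,x)=\int_0^x\frac{\cosh(y)}{\cosh(x)}\bigl(q_t+\calO(u^2+q^2)\bigr)(t,y)\ud y .
\end{equation}
The kernel has total mass $|\tanh(x)|\le1$.

Fix $t$ and let $m(r):=\sup_{|x|\le r}|u(t,x)|$. This function is continuous and vanishes at $r=0$. By \eqref{eq:rep} and \eqref{eq:qdecay},
\[
 m(r)\le C\eps\jt^{-\frac12}+Cm(r)^2 .
\]
For small $\eps$ it follows that $m(r)\le2C\eps\jt^{-1/2}$ for all $r$, which is \eqref{eq:decay}. The quadratic terms in \eqref{eq:rep} therefore contribute $\calO(\eps^2\jt^{-1})$. Inserting \eqref{eq:qasymp} into \eqref{eq:rep} gives \eqref{eq:asymp}.
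\end{proof}

\appendix

\section{Uniqueness of the phase correction}\label{sec:app}

Here we justify the claim in Remark~\ref{rem:phase}. This appendix is not needed for the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:unique}
In the setting of Theorem~\ref{thm:main}, suppose that $(u_0,u_1)\ne(0,0)$. Then the open set $\{\hW\ne0\}$ is not empty. If \eqref{eq:asymp} also holds, with error $o(t^{-1/2})$ uniformly in $x$, for a profile $\hW_1\in L^\infty$ and a real measurable function $\psi_1$, then $\hW_1=\hW$ and $\psi_1=\psi$ almost everywhere on this set.
\end{proposition}

The equality $\jxi^{-7}(1+3\xi^2)=\jxi^{-3}$ holds only for $\xi\in\{0,\pm1\}$. The proposition therefore excludes the phase \eqref{eq:psiLS}, whatever the choice of profile.

\begin{proof}
Suppose that $\hW\equiv0$. Then $\|p(t)\|_{L^2}\to0$ by \eqref{eq:qasymp} on $|x|\le t$ and by \eqref{eq:outL2} on $|x|\ge t$. Let $E$ be the energy of $q$. Since $|q|\le1$, we have $|\int qp\ud x|\lesssim E$ and
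\[
 \frac{\mathrm d}{\mathrm dt}\int_\R qp\ud x=\int_\R\bigl(p^2-q_x^2-q\sin(q)\bigr)\ud x\le\frac32\|p\|_{L^2}^2-E .
\]
This forces $E=0$, so $q\equiv0$. Then \eqref{eq:B1} and $\phi(t,0)=\pi$ give $\phi\equiv K$, contrary to the assumption.

For the second claim, we need a $C^1$ approximation of $\psi$. Define
\[
 \psi^{(s)}(\xi):=\frac s{16\jxi^2}\bigl(p^2+\jxi^2q^2\bigr)\Big|_{(t,x)=(s\jxi,\,s\xi)} .
\]
On compact sets of $\xi$ and for large $s$, \eqref{eq:ray} and \eqref{eq:odeasymp} give $\psi^{(s)}=\psi+\calO(s^{-1/8})$. Since $\partial_\xi$ acts on $p$ and $q$ as $\jxi^{-1}Z$, the bounds \eqref{eq:qdecay} and \eqref{eq:energy} give $\partial_\xi\psi^{(s)}=\calO(s^{1/2+\delta})$. Here and below the constants may depend on the compact set and on the test function.

Let $\calA_1$ be given by \eqref{eq:A} with $(\hW_1,\psi_1)$, and put
\[
 g:=2\Re(\calA-\calA_1),\quad h(t,x):=\int_0^x\frac{\cosh(y)}{\cosh(x)}g(t,y)\ud y .
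\]
Then $\|h(t)\|_{L^\infty}=o(t^{-1/2})$ and $g=h_x+\tanh(x)h$. We regard all functions of $\xi=x/\rho$ as functions of $v=x/t\in(-1,1)$. For $\eta\in C_c^\infty((-1,1))$, the function
\[
 \zeta(t,x):=t^{-\frac12}\eta(v)e^{-i\frac\pi4}e^{-i\rho}e^{i\psi^{(t)}\log(t)}
\]
satisfies $\|\zeta(t)\|_{W^{1,1}}\lesssim t^{1/2}$. Integration by parts shows that $\int g\zeta\ud x\to0$ as $t\to\infty$. We change variables to $v$ and replace $\psi^{(t)}$ by $\psi$, at a cost of $\calO(t^{-1/8}\log(t))$. This yields
\[
 \int_{-1}^1\eta\,t^{i\psi}\Bigl(D-ie^{-2it\sqrt{1-v^2}}\,\overline D\Bigr)\ud v\to0,\quad D:=t^{-i\psi}\hW-t^{-i\psi_1}\hW_1 .
\]
Now take the mean $\frac1{\log(S)}\int_1^S(\cdot)\frac{\mathrm dt}t$ and let $S\to\infty$. For real $\lambda$ and $\omega$, the mean of $t^{i\lambda}e^{i\omega t}$ tends to $1$ if $\lambda=\omega=0$, and to $0$ otherwise. By dominated convergence,
\[
 \int_{-1}^1\eta\,\bigl(\hW-\hW_1\mathbf 1_{\{\psi_1=\psi\}}\bigr)\ud v=0 .
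\]
Since $\eta$ is arbitrary, $\hW=\hW_1\mathbf 1_{\{\psi_1=\psi\}}$ almost everywhere, and the claim follows.
\end{proof}

\end{document}
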